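\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZC}{\mathcal Z(\mathcal C)}
\newcommand{\Rex}{\mathcal Rex}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\iNat}{\underline{\mathrm{Nat}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Nak}{\mathrm N}
\newcommand{\Ser}{\mathrm S}
\newcommand{\mS}{\mathsf S}
\newcommand{\mT}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ko}{\Bbbk}
\newcommand{\act}{\,.\,}
\newcommand{\ot}{\otimes}
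\newcommand{\opp}{^{\mathrm{opp}}}
\newcommand{\ld}{{}^{\vee\!}}
\newcommand{\ldd}{{}^{\vee\vee\!}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\bf\Large Pivotal functor categories\\[6pt]
and modular Frobenius algebras in the Drinfeld center}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 2em

\noindent{\sc Abstract}\\[3pt]
Let $\M$ and $\N$ be arbitrary finite module categories over a finite tensor category $\C$.
We determine when the category $\Rex_\C(\M,\N)$ of right exact module functors is exact, and
when it is pivotal, as a module over the Drinfeld center $\ZC$ with any of its pivotal
structures. For the structure induced by a pivotal structure of $\C$, it is pivotal if and only
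if $\N$ is pivotal and $\M$ has a non-degenerate module trace. This gives necessary and
sufficient conditions for algebras of internal natural transformations to be Frobenius or
symmetric Frobenius. We also show that a simple commutative symmetric Frobenius algebra in a
modular category, semisimple or not, is modular invariant if and only if it is Lagrangian.
Hence the bulk algebra of every indecomposable exact pivotal module over a modular category is
a modular Frobenius algebra. This settles a problem posed by Fuchs and Schweigert.

\section{Introduction}

Algebras in a finite tensor category are conveniently studied through their module categories.
For instance, an algebra in a pivotal finite tensor category is symmetric Frobenius precisely
when its module category is pivotal \cite{Sc,Sh4,Sh6}. For the Drinfeld center $\ZC$ of a
finite tensor category $\C$, many module categories arise as categories $\Rex_\C(\M,\N)$ of
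right exact module functors between finite $\C$-modules. Their internal Homs are the
\emph{internal natural transformations} $\iNat(F,G)\in\ZC$ of Fuchs and Schweigert \cite{FS2}.
For pivotal $\C$ and exact $\M$ and $\N$, these authors showed that $\Rex_\C(\M,\N)$ is exact
and computed its relative Serre functor. They further stated that it is pivotal if $\C$ is
unimodular and $\M$ and $\N$ are pivotal.

Jaklitsch and Yadav \cite{JY} removed the pivotality of $\C$ from the exactness statement.
They also proved that $\Rex_\C(\M,\N)$ is pivotal if $\C$, $\M$ and $\N$ are pivotal and $\M$
is a unimodular module category. For the identity functor of an indecomposable exact module,
converses are known: $\iNat(\Id_\M,\Id_\M)$ is Frobenius iff $\M$ is unimodular \cite{Ya}, and
for pivotal $\C$ it is symmetric Frobenius iff $\M$ is pivotal and unimodular \cite{SY2}.

In this paper we give necessary and sufficient conditions for the whole functor category. We do
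not assume that $\C$ is pivotal or unimodular, or that $\M$ and $\N$ are exact. According to
Theorem \ref{thm:exact}, the $\ZC$-module $\Rex_\C(\M,\N)$ is exact only if both $\M$ and $\N$
are. Theorem \ref{thm:serre} identifies its relative Serre functor, including the twisted
$\ZC$-module structure, as
\begin{equation}
F\;\longmapsto\;\Ser_\N\circ F\circ\Nak_\M ,
\end{equation}
where $\Ser_\N$ is the relative Serre functor of $\N$ and $\Nak_\M$ the Nakayama functor of
$\M$. Every pivotal structure of $\ZC$ comes from an invertible object $\beta\in\C$ that
implements the double dual by conjugation \cite{Sh2}. Our first main result, Theorem
\ref{thm:pivotal}, states that for such a structure
\begin{equation}\label{eq:intro}
\Rex_\C(\M,\N)\text{ is pivotal}\quad\Longleftrightarrow\quad
\Ser_\N\cong\beta\act-\quad\text{and}\quad\Nak_\M\cong\beta^{-1}\act-
\end{equation}
as twisted module functors. Corollary \ref{cor:frob} translates these results into criteria for
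$\iNat(F,F)$ to be Frobenius or symmetric Frobenius.

The roles of $\M$ and $\N$ in \eqref{eq:intro} are different. Example \ref{exa:super} shows
that the sufficient conditions of \cite{JY} are not necessary. It also shows that unimodularity
of $\C$ does not suffice in the pivotality statement of \cite{FS2} (we refer to the version of
August 2020). That statement does hold for spherical $\C$, and then its converse holds too.

Our second main result strengthens the conclusion that $\iNat(\Id_\M,\Id_\M)$ is a commutative
symmetric Frobenius algebra. Such an algebra $L$ in a modular category determines a morphism
$v_L$ from $L$ to Lyubashenko's coend, and is called \emph{modular} if $v_L$ is fixed by the
$\mS$-transformation \cite{FS1}. We show in Theorem \ref{thm:modular} that a simple $L$ is
modular if and only if it is Lagrangian. The semisimple case is due to Kong and Runkel
\cite{KR}. In combination with the classification of Lagrangian algebras by Shimizu and Yadav
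\cite{SY2} we obtain, for spherical $\C$, a bijection
\begin{equation}\label{eq:introbij}
\Big\{\begin{array}{c}\text{indecomposable exact}\\ \text{pivotal $\C$-modules}\end{array}\Big\}
\;\longrightarrow\;
\Big\{\begin{array}{c}\text{simple modular}\\ \text{Frobenius algebras in $\ZC$}\end{array}\Big\},
\qquad \M\mapsto\iNat(\Id_\M,\Id_\M).
\end{equation}

Section \ref{sec:back} collects the results that we use. Section \ref{sec:serre} treats
exactness and the relative Serre functor, Section \ref{sec:piv} pivotal structures and
Frobenius algebras, and Section \ref{sec:mod} modular invariance.

\medskip

The interest of \eqref{eq:introbij} comes from logarithmic conformal field theory. Modular
Frobenius algebras classify consistent systems of bulk field correlators \cite{FS1}. In
\cite{FS3} the algebra $\iNat(\Id_\M,\Id_\M)$, for an indecomposable pivotal module $\M$ over a
modular category, is proposed as the algebra of bulk fields, and its modularity is left as an
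open problem \cite[Sect.\,4]{FS3}. Modularity was known for a family of Hopf algebraic examples
\cite{FSSt}. More recently Woike \cite{Wo} constructed open-closed correlators from any
\emph{special} symmetric Frobenius algebra. Not every pivotal module comes from such an algebra
(Example \ref{exa:nonspecial}), and Corollary \ref{cor:bulk} covers all of them. We deal only
with bulk fields; the Cardy condition, which is also left open in \cite{FS3}, is not addressed.

\section{Background}\label{sec:back}

\subsection{Basic concepts}

\paragraph{Tensor categories and modules.}
We work over an algebraically closed field $\ko$ of any characteristic, and $\C$ is a finite
tensor category over $\ko$. Functors are linear, and monoidal and module categories are taken
to be strict. The dual $c^\vee$ comes with $\ev_c\colon c^\vee\ot c\to\one$ and
$\coev_c\colon\one\to c\ot c^\vee$. Duals are chosen such that $(\ld c)^\vee=c=\ld(c^\vee)$
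and $(c\ot d)^\vee=d^\vee\ot c^\vee$. An object also stands for its identity morphism.

By a \emph{$\C$-module} we mean a non-zero finite left module category $\M$. The action
$c\act m$ is exact in each variable, it is non-zero when $c$ and $m$ are, and it is projective
when $m$ is. The module is \emph{exact} if $c\act m$ is also projective whenever $c$ is. In an
exact module the projective and injective objects coincide, and every module functor out of an
exact module is exact \cite[Sect.\,7.6]{EGNO}.

\paragraph{Internal Hom.}
We write $[m,-]\colon\M\to\C$ for the right adjoint of $-\act m$. There are natural isomorphisms
\begin{equation}\label{eq:bimod}
[c\act m,c'\act m']\cong c'\ot[m,m']\ot c^\vee .
\end{equation}
We write these, and the constraints of module functors, as equalities where no confusion can
arise. An object $p$ is \emph{$\C$-projective} if $[p,-]$ is exact; projective objects have this
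property. If $[p,-]$ is exact and faithful, it is an equivalence from $\M$ to the category of
right modules over the algebra $[p,p]$. In an indecomposable exact module this applies to every
non-zero object \cite[Sect.\,7.10]{EGNO}.

\paragraph{Internal natural transformations.}
We write the half-braiding of $z\in\ZC$ as $\sigma^z_c\colon z\ot c\to c\ot z$. It is
equivalently encoded in the morphisms
\begin{equation}
\delta^z_c:=(\sigma^z_c\ot c^\vee)\circ(z\ot\coev_c)\colon\quad z\to c\ot z\ot c^\vee .
\end{equation}
For $\C$-modules $\M$ and $\N$ we abbreviate
\begin{equation}
\X:=\Rex_\C(\M,\N).
\end{equation}
This is a $\ZC$-module via $(z\act F)(m)=z\act F(m)$, where the module constraint of $z\act F$
combines that of $F$ with $\sigma^z$. By \cite[Sect.\,4.2]{FS2} its internal Hom is the end
\begin{equation}\label{eq:end}
\iNat(F,G)=\int_{m\in\M}[F(m),G(m)] .
\end{equation}
The structure morphisms $j_m$ of this end are adjoint to the components of the evaluation
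$\iNat(F,G)\act F\to G$, and the half-braiding is determined by
\begin{equation}\label{eq:hb}
j_{c.m}=(c\ot j_m\ot c^\vee)\circ\delta_c .
\end{equation}

\subsection{Nakayama and relative Serre functors}

A \emph{twisted module functor of degree $n$} is a functor $F$ with coherent isomorphisms
$F(c\act m)\cong c^{(n)}\act F(m)$, where $(-)^{(n)}$ is the $n$th power of $(-)^{\vee\vee}$.
Degrees add under composition.

\paragraph{The Nakayama functor.}
The right exact Nakayama functor of $\M$ is
$\Nak_\M(m')=\int^{m}\Hom(m',m)^*\ot m$ \cite[Def.\,3.14]{FSS}. We regard the structure
morphisms of this coend as elements
\begin{equation}
\Omega_{m',m}\in\Hom(m',m)\ot_\ko\Hom(m,\Nak_\M m'),
\end{equation}
which are dinatural in $m$ and in $m'$. The adjunctions
$(c\act-)\dashv(\ld c\act-)\dashv(\ldd c\act-)$ make $\Nak_\M$ a twisted module functor of
degree $-1$ \cite[Thm.\,4.5]{FSS}. Explicitly, put
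\begin{equation}
e:=\ev_{\ld c}\act m\colon\ (c\ot\ld c)\act m\to m,\qquad
u:=\coev_{\ldd c}\act m\colon\ m\to(\ldd c\ot\ld c)\act m .
\end{equation}
The constraint $\Nak_\M(c\act m')\cong\ldd c\act\Nak_\M m'$ is then the isomorphism under which
\begin{equation}\label{eq:Omega}
\Omega_{c.m',m}=\sum_i\big(e\circ(c\act f_i)\big)\ot\big((\ldd c\act g_i)\circ u\big),
\qquad\text{where}\quad\Omega_{m',\ld c.m}=\sum_if_i\ot g_i .
\end{equation}

\paragraph{The relative Serre functor.}
Relative Serre functors were introduced for exact modules in \cite{Sc,FSS} and for all finite
modules in \cite[Sect.\,4]{Sh6}. Every $\C$-module has a right exact twisted module endofunctor
$\Ser_\M$ of degree $1$ with natural isomorphisms
\begin{equation}\label{eq:serre}
[p,m]^\vee\cong[m,\Ser_\M p]\qquad\text{for $\C$-projective $p$ and all $m$}
\end{equation}
that are compatible, via \eqref{eq:bimod}, with the action of $\C$ on $p$ and on $m$. By the
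Yoneda lemma and right exactness, the existence of such isomorphisms for \emph{projective} $p$
already characterizes $\Ser_\M$ as a twisted module functor. Moreover
\begin{equation}\label{eq:NS}
\Nak_\M\cong D^{-1}\act\Ser_\M
\end{equation}
as twisted module functors. Here $D$ is the distinguished invertible object, and $D^{-1}\act-$
has degree $-2$ by the Radford isomorphism (\cite[Thm.\,4.26]{FSS}, \cite{Sh6}).

\subsection{Pivotal module categories}

Let $\pi\colon\Id\to(-)^{\vee\vee}$ be a pivotal structure on $\C$. It turns twisted module
functors into ordinary ones. A $\C$-module is \emph{pivotal} if then $\Ser_\M\cong\Id_\M$ as
module functors; such an isomorphism is a pivotal structure on $\M$. We will use

\begin{thm}[{\cite[Sect.\,6]{Sh6}}]\label{thm:shimizu}
An algebra in a pivotal finite tensor category admits the structure of a symmetric Frobenius
algebra if and only if its category of right modules is pivotal.
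\end{thm}

The center can be pivotal even when $\C$ is not. A \emph{quasi-pivotal structure} on $\C$ is an
invertible object $\beta$ with natural isomorphisms $\tau_c\colon\beta\ot c\to c^{\vee\vee}\ot\beta$
satisfying $\tau_{c\ot d}=(c^{\vee\vee}\ot\tau_d)\circ(\tau_c\ot d)$. It defines a pivotal
structure $\pi^\beta$ on $\ZC$ by
\begin{equation}\label{eq:pibeta}
\pi^\beta_z\ot\beta=\tau_z\circ\sigma^z_\beta ,
\end{equation}
and every pivotal structure on $\ZC$ is of this form \cite{Sh2}. On any $\C$-module, $\tau$
makes $\beta\act-$ a twisted module equivalence of degree $1$, with inverse $\beta^{-1}\act-$.

\begin{defi}
A $\C$-module $\M$ is \emph{$\beta$-pivotal} if $\Ser_\M\cong\beta\act-$, and
\emph{$\beta$-tracial} if $\Nak_\M\cong\beta^{-1}\act-$, as twisted module functors.
\end{defi}

For $(\beta,\tau)=(\one,\pi)$ we just say pivotal and tracial. Being tracial amounts to the
existence of a non-degenerate module trace on the projective objects of $\M$ \cite{ShSh}.
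A pivotal category is \emph{spherical} if $D\cong\one$ and $\pi$ squares to the Radford
isomorphism \cite{DSS}; modular categories are spherical \cite{ShSh}. By \eqref{eq:NS}, a module
over a spherical category is pivotal iff it is tracial.

\section{Exactness and the relative Serre functor}\label{sec:serre}

From now on $\M$ and $\N$ are arbitrary $\C$-modules. We first describe the projective objects
of $\X$.

\begin{lem}\label{lem:proj}
A projective object of $\X$ is an exact functor with projective values. In particular, it sends
short exact sequences to split ones.
\end{lem}

\begin{proof}
Let $m_0\in\M$ and $n_0\in\N$ be projective generators. The module functor
$F_0=[m_0,-]\act n_0$ is exact and has projective values. The adjunction of module functors
$(-\act m_0)\dashv[m_0,-]$ gives $\Hom_\X(F_0,G)\cong\Hom_\N(n_0,G(m_0))$, which is exact and
faithful in $G\in\X$. Thus $F_0$ is a projective generator of $\X$, and both properties pass to
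direct sums and summands.
\end{proof}

\begin{thm}\label{thm:exact}
The $\ZC$-module $\Rex_\C(\M,\N)$ is exact if and only if $\M$ and $\N$ are exact.
\end{thm}

\begin{proof}
Sufficiency is proved in \cite{JY}. Suppose that $\X$ is exact and let $z\ne0$ be projective in
$\ZC$. By Lemma \ref{lem:proj}, for every $F\in\X$ the functor $z\act F$ is exact and has
projective values. Since $z\act-$ is exact and faithful on $\N$, every $F\in\X$ is exact.

Take $F=[m_0,-]\act n$, with $m_0\neq0$ projective and $n\in\N$ arbitrary. We find that
$c\act n$ is projective for $c=z\ot[m_0,m_0]\ne0$. A projective $q\in\C$ is a direct summand of
$q\ot c^\vee\ot c$, so $q\act n$ is projective. Thus $\N$ is exact.

For $m\in\M$ let $E_m\colon\M\to\C$ be the left adjoint of $-\act m$. For $n\neq0$ the functor
$E_m(-)\act n$ lies in $\X$, so it is exact, and hence so is $E_m$. Therefore $-\act m$
preserves injective objects. This says that $\M\opp$ is an exact right $\C$-module. Its
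projective and injective objects thus coincide, and $\M$ is exact.
\end{proof}

To compute the relative Serre functor we turn a coend into an end with the help of $\Nak_\M$.
This idea is taken from \cite[Sect.\,5]{FS2}. We need a version that is valid for non-exact
modules and keeps track of all twisted module structures.

Let $T\colon\M\opp\times\M\to\C$ be a bilinear functor. With $\Omega_{m',m}=\sum_if_i\ot g_i$, put
\begin{equation}
\kappa_{m',m}:=\sum_iT(f_i,g_i)\colon\quad T(m,m)\to T(m',\Nak_\M m').
\end{equation}
This family is dinatural in both variables. Whenever the coend and end exist, it therefore
defines a morphism
\begin{equation}
\kappa\colon\quad\int^{m}T(m,m)\longrightarrow\int_{m'}T(m',\Nak_\M m'),
\end{equation}
which is natural in $T$.

\begin{lem}\label{lem:kappa}
If $T$ is exact in each variable, then $\kappa$ is an isomorphism.
\end{lem}

\begin{proof}
Write $\M=A$-mod for a finite-dimensional algebra $A$, so that $\Nak_\M=A^*\ot_A-$. Then
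$\M\opp\boxtimes\M$ is the category of $A$-bimodules, and $T(m,m')=\overline T(\Hom_\ko(m,m'))$
with an exact functor $\overline T$ \cite[Prop.\,1.11.2]{EGNO}. As $\overline T$ has both
adjoints, it preserves ends and coends. So it suffices to treat the bimodule-valued functor
$\Hom_\ko$.

Its coend is $A^*$, with structure maps $\varphi\mapsto(a\mapsto\mathrm{tr}(a\varphi))$. The end
$\int_{m'}\Hom_\ko(m',A^*\ot_Am')$ is $A^*$ as well, by evaluation at $1\in A$. For dual bases
$w_i$ and $w^i$ of $m$ we have $\Omega_{A,m}=\sum_if_i\ot g_i$ with $f_i(a)=aw_i$ and
$g_i(w)(a)=w^i(aw)$. Hence $\kappa_{A,m}(\varphi)(1)$ is the linear form
$a\mapsto\sum_iw^i(a\varphi(w_i))=\mathrm{tr}(a\varphi)$. Thus $\kappa$ is the identity of $A^*$.
\end{proof}

For $F\in\X$ put $\Sigma(F):=\Ser_\N\circ F\circ\Nak_\M$. This functor is right exact and has
degree $0$, so it lies in $\X$. Let now $F$ be projective and $G\in\X$ arbitrary. As $F$ has
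projective values, \eqref{eq:serre} gives
\begin{equation}\label{eq:T}
T(m,m'):=[G(m),\Ser_\N F(m')]\cong[F(m'),G(m)]^\vee .
\end{equation}
In both descriptions we have the same identification
\begin{equation}\label{eq:Ttw}
T(c\act m,c'\act m')=c'^{\vee\vee}\ot T(m,m')\ot c^\vee .
\end{equation}
By \eqref{eq:end}, the coend of $T$ is $w:=\iNat(F,G)^\vee$, with structure morphisms
$i_m=j_m^\vee$. The end of $T(-,\Nak_\M-)$ is $w':=\iNat(G,\Sigma F)$; we denote its structure
morphisms by $j'_{m'}$.

\begin{lem}\label{lem:central}
For the functor \eqref{eq:T}, $\kappa\colon w\to w'$ is an isomorphism in $\ZC$.
\end{lem}

\begin{proof}
If $G$ is projective, then $T$ is exact in each variable by Lemma \ref{lem:proj}, so $\kappa$ is
invertible by Lemma \ref{lem:kappa}. As functors of $G$, both $w$ and $w'$ send cokernels to
kernels; for $w$ this holds because $F$ is projective. A projective presentation of $G$ thus
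shows that $\kappa$ is always invertible.

It remains to compare the half-braidings. The dual of $\delta^{\iNat(F,G)}_{\ld c}$ is
\[
\rho_c=(\ev_c\ot w)\circ(c^\vee\ot\sigma^w_c)\colon\quad c^\vee\ot w\ot c\to w .
\]
Dualizing \eqref{eq:hb} and using a zigzag identity gives, respectively,
\[
i_{\ld c.m}=\rho_c\circ(c^\vee\ot i_m\ot c)\qquad\text{and}\qquad
\delta^w_c=(c\ot\rho_c\ot c^\vee)\circ(\coev_c\ot w\ot\coev_c).
\]
It follows that
\begin{equation}\label{eq:c1}
\big(c\ot(j'_{m'}\circ\kappa)\ot c^\vee\big)\circ\delta^w_c\circ i_m
=(c\ot\kappa_{m',\ld c.m}\ot c^\vee)\circ\big(\coev_c\ot T(m,m)\ot\coev_c\big).
\end{equation}
By \eqref{eq:Ttw} we have $c\ot T(f,g)\ot c^\vee=T(c\act f,\ldd c\act g)$ for all morphisms $f$
and $g$, as well as $\coev_c\ot T(m,m)\ot\coev_c=T(e,u)$. In view of \eqref{eq:Omega}, the right
hand side of \eqref{eq:c1} is therefore $\kappa_{c.m',m}$. By \eqref{eq:hb} for $w'$,
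\[
\kappa_{c.m',m}=j'_{c.m'}\circ\kappa\circ i_m
=(c\ot j'_{m'}\ot c^\vee)\circ\delta^{w'}_c\circ\kappa\circ i_m .
\]
Since this holds for all $m$ and $m'$, we get
$(c\ot\kappa\ot c^\vee)\circ\delta^w_c=\delta^{w'}_c\circ\kappa$.
\end{proof}

These lemmas lead to

\begin{thm}\label{thm:serre}
The relative Serre functor of the $\ZC$-module $\Rex_\C(\M,\N)$ is
$F\mapsto\Ser_\N\circ F\circ\Nak_\M$. Its twisted module constraint
$\Sigma(z\act F)\cong z^{\vee\vee}\act\Sigma(F)$ is given by the constraint of $\Ser_\N$.
\end{thm}

\begin{proof}
The constraint of $\Ser_\N$ is coherent and natural, and
$(\sigma^z_{\ldd c})^{\vee\vee}=\sigma_c^{z^{\vee\vee}}$. It thus defines isomorphisms
$\Sigma(z\act F)\cong z^{\vee\vee}\act\Sigma(F)$ in $\X$, which make $\Sigma$ a right exact
twisted $\ZC$-module functor. Lemma \ref{lem:central} provides natural isomorphisms
$\iNat(F,G)^\vee\cong\iNat(G,\Sigma F)$ in $\ZC$ for projective $F$.

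We must check that these are compatible with the action of $\ZC$ on $F$ and $G$, which can be
done in $\C$. The evaluation of $\iNat$ is given componentwise by that of $\N$. Hence so are the
isomorphisms \eqref{eq:bimod} for $\X$. Replacing $F$ and $G$ by $z\act F$ and $z'\act G$
replaces $T$ by $z^{\vee\vee}\ot T\ot z'^\vee$, in the same way in both descriptions
\eqref{eq:T}. The compatibility now follows from the naturality of $\kappa$ in $T$.
\end{proof}

\begin{rem}
For pivotal $\C$ and exact modules, the underlying functor agrees by \eqref{eq:NS} with the one
found in \cite{FS2}. It is also closely related to Shimizu's formula \cite{Sh5} for the Nakayama
functor of the center of a bimodule category. Pivotality, however, depends on the twisted
$\ZC$-module structure as well.
\end{rem}

\section{Pivotal structures and Frobenius algebras}\label{sec:piv}

\subsection{The criterion}

For $G\in\Rex_\C(\N,\N)$ and $H\in\Rex_\C(\M,\M)$, the assignment $F\mapsto G\circ F\circ H$ is
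a $\ZC$-module endofunctor $\langle G,H\rangle$ of $\X$, with module constraint given by that
of $G$. We write $\Nat_\C$ and $\Nat_{\ZC}$ for spaces of module natural transformations.

\begin{lem}\label{lem:factor}
{\rm(i)} Horizontal composition is an isomorphism
\[
\Nat_\C(G,G')\ot_\ko\Nat_\C(H,H')\xrightarrow{~\cong~}
\Nat_{\ZC}\big(\langle G,H\rangle,\langle G',H'\rangle\big).
\]
{\rm(ii)} We have $\langle G,H\rangle\cong\Id_\X$ as $\ZC$-module functors if and only if
$G\cong\Id_\N$ and $H\cong\Id_\M$ as $\C$-module functors.
\end{lem}

\begin{proof}
(i) The regular bimodule $\C$ is an indecomposable exact module over
$\C\boxtimes\C^{\ot\mathrm{opp}}$ with dual category $\ZC$ \cite[Prop.\,7.13.8]{EGNO}. It is
thus an invertible bimodule between these two tensor categories \cite[Sect.\,3]{FGJS}. By
\cite[Prop.\,2.4.10]{DSS}, the 2-functor $\Y\mapsto\Rex_{\C|\C}(\C,\Y)$ is a relative Deligne
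product with its inverse. It is therefore an equivalence from the 2-category of finite
$\C$-bimodules and right exact bimodule functors to that of finite $\ZC$-modules.

Let $\Y=\Rex(\M,\N)$, with actions $(c\act F\act c')(m)=c\act F(c'\act m)$. The equivalence
sends $\Y$ to $\X$, by evaluation at $\one$, and it sends the bimodule endofunctor
$G\circ-\circ H$ of $\Y$ to $\langle G,H\rangle$. So we have to find the bimodule natural
transformations from $G\circ-\circ H$ to $G'\circ-\circ H'$.

By the Eilenberg-Watts theorem all these functors are given by tensoring with bimodules over
finite-dimensional algebras, and the space of all natural transformations between them is
$\Nat(G,G')\ot\Nat(H,H')$. Compatibility with the left action is a linear condition on the
first factor alone and defines the subspace $\Nat_\C(G,G')\ot\Nat(H,H')$. Compatibility with
the right action likewise defines $\Nat(G,G')\ot\Nat_\C(H,H')$. The intersection of the two
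subspaces is as claimed.

(ii) One direction is clear. For the other, identify $\Rex_\C(\N,\N)$ and $\Rex_\C(\M,\M)$ with
the categories of modules over finite-dimensional algebras $R$ and $R'$. Let $I$ and $I'$ be the
modules that correspond to the identity functors. By (i), $G\ot_\ko H\cong I\ot_\ko I'$ as
$R\ot R'$-modules. Restriction to $R$ gives
\[
G^{\oplus\dim H}\cong I^{\oplus\dim I'} .
\]
Being the endomorphism algebra of a monoidal unit, $\End(I)$ is commutative. Hence each
indecomposable summand of $I\neq0$ has multiplicity one, and by the Krull-Schmidt theorem
$\dim H$ divides $\dim I'$. Similarly $\dim G$ divides $\dim I$. As
$\dim G\,\dim H=\dim I\,\dim I'$, the respective dimensions are equal. Another application of
Krull-Schmidt gives $G\cong I$ and $H\cong I'$.
\end{proof}

\begin{thm}\label{thm:pivotal}
Let $\C$ be a finite tensor category and let $\M$ and $\N$ be $\C$-modules. Endow $\ZC$ with any
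pivotal structure, and write it as $\pi^\beta$ for a quasi-pivotal structure $\beta$ on $\C$.
Then $\Rex_\C(\M,\N)$ is a pivotal $\ZC$-module if and only if $\N$ is $\beta$-pivotal and $\M$
is $\beta$-tracial. In this case its pivotal structures form a torsor over the group of units of
$\Nat_\C(\Id_\N,\Id_\N)\ot\Nat_\C(\Id_\M,\Id_\M)$.
\end{thm}

\begin{proof}
Write $B=\beta\act-$, on $\M$ as well as on $\N$. The functors $G:=\Ser_\N\circ B^{-1}$ and
$H:=B\circ\Nak_\M$ have degree $0$. For $F\in\X$, the module constraint of $F$ at $\beta$ is an
isomorphism $B\circ F\cong F\circ B$ of twisted module functors. It yields isomorphisms
\begin{equation}\label{eq:untwist}
\Sigma(F)\cong G\circ B\circ F\circ\Nak_\M\cong G\circ F\circ H
\end{equation}
in $\X$, natural in $F$.

We compare the $\ZC$-module constraints of the two sides on
$\Sigma(z\act F)=G\big((\beta\ot z)\act F\,\Nak_\M\big)$. By Theorem \ref{thm:serre}, the twisted
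constraint of $\Sigma$ is $\tau_z\colon\beta\ot z\to z^{\vee\vee}\ot\beta$ followed by the
constraint of $G$. On the other hand, the constraint of $z\act F$ at $\beta$ differs from that of
$F$ by $\sigma^z_\beta$. So the constraint of $\langle G,H\rangle$, transported along
\eqref{eq:untwist}, is $(\sigma^z_\beta)^{-1}\colon\beta\ot z\to z\ot\beta$ followed by the
constraint of $G$. By \eqref{eq:pibeta} the two differ exactly by $\pi^\beta_z$.

Thus $\Sigma$, turned into an ordinary module functor by $\pi^\beta$, is isomorphic to
$\langle G,H\rangle$. By Lemma \ref{lem:factor}(ii), it is isomorphic to $\Id_\X$ iff
$G\cong\Id_\N$ and $H\cong\Id_\M$. These are the two stated conditions. The last assertion
follows from Lemma \ref{lem:factor}(i).
\end{proof}

Taking $\beta=\one$ we get

\begin{cor}\label{cor:pivotal}
Let $\C$ be pivotal and endow $\ZC$ with the induced pivotal structure. Then $\Rex_\C(\M,\N)$ is
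pivotal iff $\N$ is pivotal and $\M$ is tracial. If $\C$ is spherical, this holds iff both $\M$
and $\N$ are pivotal.
\end{cor}

\subsection{Frobenius algebras}

\begin{cor}\label{cor:frob}
Let $F\in\Rex_\C(\M,\N)$ be such that $\iNat(F,-)$ is exact and faithful. This holds for every
projective generator, and for every non-zero $F$ if $\M$ and $\N$ are indecomposable and exact.
\begin{itemize}
\item[{\rm(i)}] The algebra $\iNat(F,F)$ in $\ZC$ is Frobenius if and only if
$\Ser_\N\circ F\circ\Nak_\M\cong F$ as module functors.
\item[{\rm(ii)}] It is symmetric Frobenius with respect to $\pi^\beta$ if and only if $\N$ is
$\beta$-pivotal and $\M$ is $\beta$-tracial. In particular, this does not depend on $F$.
\end{itemize}
\end{cor}

\begin{proof}
If $\M$ and $\N$ are indecomposable and exact, then $\X$ is exact, and it is indecomposable
because $\Nat_{\ZC}(\Id_\X,\Id_\X)=\ko$ by Lemma \ref{lem:factor}(i). So every non-zero $F$
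satisfies the hypothesis.

Put $A=\iNat(F,F)$. The functor $\iNat(F,-)$ is an equivalence from $\X$ to right $A$-modules.
Thus (ii) follows from Theorems \ref{thm:shimizu} and \ref{thm:pivotal}. For (i), note that by
\eqref{eq:serre} the object $\Sigma F$ represents the functor
$G\mapsto\Hom_{\ZC}(\iNat(F,G),\one)$. On right $A$-modules, $\Hom_{\ZC}(-,\one)$ is represented
by $A^\vee$. So the equivalence sends $F$ to $A$ and $\Sigma F$ to $A^\vee$. Finally, $A$ is
Frobenius iff $A\cong A^\vee$ as right $A$-modules.
\end{proof}

For $F=\Id_\M$ (and, in (ii), $\beta=\one$) we recover the criteria of \cite{Ya} and \cite{SY2}.
For decomposable exact modules, $\iNat(F,F)$ is the product of the algebras that belong to the
non-zero components of $F$, so the corollary decides both questions for every $F$.

\begin{exa}\label{exa:super}
Let $\mathrm{char}\,\ko\ne2$. Let $H$ be the cocommutative Hopf superalgebra generated by odd
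primitive elements $x_1,x_2$ and an even group-like element $g$, subject to
\[
x_ix_j=-x_jx_i,\qquad g^2=1,\qquad gx_1=x_1g,\qquad gx_2=-x_2g .
\]
Let $\C$ be the category of $H$-comodules in the category $\mathrm{svect}$ of finite-dimensional
super vector spaces, and let $\M=\mathrm{svect}$, on which $\C$ acts through the forgetful
functor. The algebra $H^*$ is a product of two exterior algebras on two odd generators. So the
projective cover of $\one$ has socle $\one$, and $\C$ is unimodular.

The standard pivotal structure of $\mathrm{svect}$ lifts to a pivotal structure $\pi_0$ of $\C$.
The character of $H$ with $g\mapsto-1$ and $x_i\mapsto0$ defines a monoidal automorphism $\alpha$
of $\Id_\C$, and thus a second pivotal structure $\pi_1=\pi_0\circ\alpha$. Denote by $\Id^\alpha$
the identity functor of $\M$ with module constraint $\alpha_c\act m$. The even one-dimensional
comodule of degree $g$ acts on $\M$ as the identity, while $\alpha$ acts on it as $-1$. A module
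natural transformation $\nu\colon\Id_\M\to\Id^\alpha$ therefore satisfies $\nu=-\nu$, so that
$\Id^\alpha\not\cong\Id_\M$. Hence $\M$ is tracial for at most one of $\pi_0$ and $\pi_1$, and
pivotal for at most one of them.

The supertrace makes $\M$ tracial for $\pi_0$. By the fundamental theorem of Hopf modules, $\M$
is the category of right modules over the algebra $H\in\C$. Let $\ell\colon H\to\ko$ be the
coefficient of $x_1x_2$ in the basis of monomials $x_1^ax_2^bg^c$. This is a morphism of
comodules and a Frobenius form. Since $g$ anticommutes with $x_1x_2$, we have
\[
\ell(hh')=(-1)^{|h||h'|}\,\ell\big(h'\alpha_H(h)\big).
\]
So $H$ is symmetric Frobenius for $\pi_1$, and $\M$ is pivotal for $\pi_1$. We draw two
conclusions.
\begin{itemize}
\item[(a)] With $\pi_1$, the category $\C$ is unimodular and pivotal and $\M$ is an indecomposable
exact pivotal module, yet $\Rex_\C(\M,\M)$ is not pivotal. Since
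$\Ser_\M\circ\Nak_\M\cong\Id^\alpha$, the algebra $\iNat(\Id_\M,\Id_\M)$ is not even Frobenius.
Thus the last two corollaries of \cite{FS2} need a stronger hypothesis, such as sphericality.
The identification of $\Nak_\M$ with $\Ser_\M$ used there need not respect the module constraints.
\item[(b)] With $\pi_0$, the $\ZC$-module $\Rex_\C(\M,\C)$ is pivotal, because $\C$ is pivotal as
a module over itself. Here $\M$ is neither pivotal nor, by (a) and \cite{Ya}, unimodular.
\end{itemize}
\end{exa}

\section{Modular Frobenius algebras}\label{sec:mod}

\subsection{The torus one-point morphism}

Let $\B$ be a modular category, i.e.\ a finite ribbon category with non-degenerate braiding $b$.
We denote the twist by $\theta$ and put $b^2_{x,y}=b_{y,x}\circ b_{x,y}$, so that
$\theta_{x\ot y}=b^2_{x,y}\circ(\theta_x\ot\theta_y)$. An object $x$ with $b^2_{x,y}=\id$ for all
$y$ is a direct sum of copies of $\one$ \cite{Sh1}. In this section we omit the symbol $\circ$.

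We recall some facts from \cite{Ly} and \cite[Sect.\,5]{BKLT}. The coend $K=\int^xx^\vee\ot x$,
with structure morphisms $\iota_x$, is a Hopf algebra in $\B$. Its product, coproduct, antipode
and Hopf pairing are given by
\begin{equation}\label{eq:K}
\begin{aligned}
\mu_K(\iota_x\ot\iota_y)&=\iota_{y\ot x}(x^\vee\ot b_{x,y^\vee\ot y}),\\
\Delta_K\,\iota_x&=(\iota_x\ot\iota_x)(x^\vee\ot\coev_x\ot x),\\
\gamma\,\iota_x&=(\ev_x\ot\iota_{x^\vee})(x^\vee\ot b_{x^{\vee\vee},x}\ot x^\vee)
(\coev_{x^\vee}\ot b_{x^\vee,x}),\\
\omega(\iota_x\ot\iota_y)&=(\ev_x\ot\ev_y)(x^\vee\ot b^2_{x,y^\vee}\ot y).
\end{aligned}
\end{equation}
The pairing is non-degenerate and satisfies
$\omega(\mu_K\ot K)=\omega(K\ot\omega\ot K)(K\ot K\ot\Delta_K)$. There is a two-sided integral
$\Lambda\colon\one\to K$, fixed up to sign by $\omega(\Lambda\ot\Lambda)=1$, and
$\lambda:=\omega(K\ot\Lambda)$ is a two-sided cointegral. The automorphisms $\mS$ and $\mT$ of $K$
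defined by $\mS=(\omega\ot K)(K\ot\Delta_K\Lambda)$ and $\mT\iota_x=\iota_x(x^\vee\ot\theta_x)$
obey
\begin{equation}\label{eq:ST}
(\mS\mT)^3=\zeta\,\mS^2\qquad\text{and}\qquad\mS^2=\gamma^{-1}
\end{equation}
with a scalar $\zeta\neq0$. Changing the sign of $\Lambda$ changes those of $\mS$ and $\zeta$.
If $\zeta^2=1$, we choose the sign such that $\zeta=1$.

We need two consequences of these facts. First, the pairing axiom gives
\begin{equation}\label{eq:omegaS}
\omega(K\ot\mS)=\lambda\,\mu_K .
\end{equation}
Second, $\lambda\iota_x=\ev_x(x^\vee\ot\lambda_x)$ defines a non-zero natural endomorphism
$(\lambda_x)$ of $\Id_\B$. As $\lambda$ is a cointegral, the canonical coaction
$(x\ot\iota_x)(\coev_x\ot x)$ of $K$ is trivial on the image of $\lambda_x$. By the formula for
$\omega$, this image has trivial monodromy with every object. So it is a direct sum of copies
of $\one$.

Let $(L,\mu,\eta,\Delta,\varepsilon)$ be a commutative symmetric Frobenius algebra in $\B$. It is
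cocommutative and has $\theta_L=\id$ \cite[Prop.\,2.25]{FFRS}. We identify $L^\vee$ with $L$, with
$\ev_L=\varepsilon\mu$ and $\coev_L=\Delta\eta$, and put
\begin{equation}
v_L:=\iota_L\,\Delta\colon\quad L\to K .
\end{equation}

\begin{defi}[{\cite[Def.\,4.9]{FS1}}]
The algebra $L$ is a \emph{modular Frobenius algebra} if $\mS\,v_L=v_L$.
\end{defi}

Clearly $\mT v_L=v_L$. Commutativity and the zigzag identity give
$(\varepsilon\mu\ot L)(L\ot b_{L,L})(\Delta\eta\ot L)=\id_L$. Hence
$\gamma\iota_L=\iota_Lb_{L,L}$, and we have
\begin{equation}\label{eq:Tv}
\mT v_L=v_L=\gamma\,v_L .
\end{equation}

\subsection{Two natural endomorphisms}

We translate $\mS$-invariance into a statement about the category ${}_L\B$ of left $L$-modules.
For a module $y$ with action $r$ let $d=(L\ot r)(\Delta\eta\ot y)\colon y\to L\ot y$. Both $r$ and
$d$ are $L$-linear, with $L\ot y$ the free module. The module is \emph{local} if
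$r\,b^2_{L,y}=r$. Because of
\begin{equation}\label{eq:loc}
r\,b^2_{L,y}=\theta_y\,r\,(L\ot\theta_y^{-1}),
\end{equation}
this holds iff $\theta_y$ is $L$-linear. Define
\begin{equation}
P_y:=r\,(L\ot\lambda_y)\,d\qquad\text{and}\qquad Q_y:=r\,b^2_{L,y}\,d .
\end{equation}
For special algebras, $Q$ is a multiple of the projector onto local modules of \cite{KO,FFRS}.
Here it need not be idempotent up to a non-zero factor. Expressing $\mS$ through natural
endomorphisms of an identity functor is in the spirit of \cite{GR}.

\begin{lem}\label{lem:PQ}
$P$ and $Q$ are natural endomorphisms of the identity functor of ${}_L\B$. Moreover:
\begin{itemize}
\item[{\rm(i)}] $P_y$ factors through a module $L^{\oplus n}$.
\item[{\rm(ii)}] The image of $Q_y$ is local.
\item[{\rm(iii)}] For a local module $w$ and any $x\in\B$ we have
$Q_{w\ot x}=w\ot_LQ_{L\ot x}$, under the identification $w\ot x=w\ot_L(L\ot x)$.
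\end{itemize}
\end{lem}

\begin{proof}
Naturality in $y$ is clear. The morphism $P_y$ is a composite of $L$-linear morphisms and factors
through $L\ot\mathrm{Im}\,\lambda_y$. This gives (i).

By commutativity, the right actions $s_+=r\,b_{y,L}$ and $s_-=r\,b_{L,y}^{-1}$ both commute with
$r$. Naturality of the braiding and cocommutativity give
$b_{L,y}\,d=(s_-\ot L)(y\ot\Delta\eta)$. Therefore
\[
Q_y=s_+(s_-\ot L)(y\ot\Delta\eta),
\]
which is $L$-linear. By \eqref{eq:loc}, $\theta_y^{-1}Q_y=r(L\ot\theta_y^{-1})d$ is $L$-linear as
well. So the twist is $L$-linear on the image of $Q_y$, which proves (ii).

For local $w$ we have $s_+=s_-=:s$, and $w$ is an $L$-bimodule via $r$ and $s$. Inserting
$b^2_{L,w\ot x}=(b_{w,L}\ot x)(w\ot b^2_{L,x})(b_{L,w}\ot x)$ in the definition of $Q$ gives
\[
Q_{w\ot x}=(s\ot x)(w\ot b^2_{L,x})(s\ot L\ot x)(w\ot\Delta\eta\ot x)=(s\ot x)(w\ot q_x)
\]
with $q_x=(\mu\ot x)(L\ot b^2_{L,x})(\Delta\eta\ot x)$. The morphism $q_x$ does not depend on
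$w$, and the formula applies in particular to $w=L$. This proves (iii).
\end{proof}

\begin{lem}\label{lem:translate}
For scalars $t$ and $t'$ we have $t\,\mS v_L=t'v_L$ if and only if $t\,P=t'Q$.
\end{lem}

\begin{proof}
We claim that for all $x\in\B$
\begin{align}
\omega(\iota_x\ot\mS v_L)&=\ev_x\big(x^\vee\ot(\varepsilon\ot x)P_{L\ot x}\,b_{x,L}\big),\label{eq:P}\\
\omega(\iota_x\ot v_L)&=\ev_x\big(x^\vee\ot(\varepsilon\ot x)Q_{L\ot x}\,b_{x,L}\big).\label{eq:Q}
\end{align}
The free module $y=L\ot x$ has $r=\mu\ot x$ and $d=\Delta\ot x$. By \eqref{eq:omegaS} and
\eqref{eq:K}, the left hand side of \eqref{eq:P} is
\[
\lambda\,\iota_{L\ot x}\big(x^\vee\ot(\Delta\ot x)b_{x,L}\big)
=\ev_x\big(x^\vee\ot(\varepsilon\mu\ot x)(L\ot\lambda_y)(\Delta\ot x)b_{x,L}\big),
\]
as claimed. The left hand side of \eqref{eq:Q} is $\ev_x(x^\vee\ot a)$ with
$a=(x\ot\varepsilon\mu)(b^2_{x,L}\ot L)(x\ot\Delta)$. Moving the braidings past $\Delta$ and
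$\varepsilon\mu$, we find
\begin{align*}
a\,b_{x,L}^{-1}&=(x\ot\varepsilon\mu)(b_{L,x}\ot L)(L\ot b_{x,L}^{-1})(\Delta\ot x)\\
&=(\varepsilon\mu\ot x)\big(L\ot(b^2_{L,x})^{-1}\big)(\Delta\ot x)\\
&=\theta_x(\varepsilon\ot x)\,r\,(L\ot\theta_y^{-1})\,d\;=\;(\varepsilon\ot x)Q_y .
\end{align*}
The last line uses $\theta_L=\id$, then naturality of $\theta$ and \eqref{eq:loc}. This proves
\eqref{eq:Q}.

Since $\omega$ is non-degenerate, $t\,\mS v_L=t'v_L$ is thus equivalent to the vanishing of
$(\varepsilon\ot x)(tP-t'Q)_{L\ot x}$ for all $x$. As $L$ is Frobenius, an $L$-linear morphism to
$L\ot x$ is determined by its composite with $\varepsilon\ot x$. So the condition says that
$tP-t'Q$ vanishes on free modules. Every module is a quotient of a free one, and the claim follows.
\end{proof}

Now let $L$ be \emph{simple}, i.e.\ non-zero and without non-trivial ideals. By commutativity $L$
is a simple object of ${}_L\B$. By \cite[Thm.\,7.1]{CSZ}, ${}_L\B$ is an exact right $\B$-module.

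\begin{lem}\label{lem:line}
Let $L$ be simple. The natural endomorphisms of the identity functor of ${}_L\B$ all of whose
components have as image a direct sum of copies of $L$ are the multiples of $P$, and $P\neq0$.
\end{lem}

\begin{proof}
Let $y$ be the projective cover of $L$ in ${}_L\B$. An endomorphism of the stated kind is
determined by its components at the indecomposable projectives. It vanishes on all of these other
than $y$, and on $y$ it factors as $y\to L\to y$. By exactness $y$ is also injective, so its socle
is simple. Hence there is at most one such non-zero endomorphism up to a scalar. By Lemma
\ref{lem:PQ}(i), $P$ is of the stated kind.

It remains to show that $P_y\neq0$. The images of the $\lambda_x$ are sums of copies of $\one$, so
the non-zero family $(\lambda_x)$ is non-zero on the projective cover $p$ of $\one$. The object
$y$ is projective in $\B$, and $\Hom_\B(y,\one)\cong\Hom_L(y,L)=\ko$. So $p$ is a direct summand
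of $y$, and $\lambda_y=hf$ with non-zero morphisms $f\colon y\to\one$ and $h\colon\one\to y$. Then
$P_y$ is the composite of the $L$-linear morphisms $(L\ot f)d\colon y\to L$ and
$r(L\ot h)\colon L\to y$. Composing these with $\varepsilon$ and $\eta$ gives back $f$ and $h$, so
both are non-zero. The first is then an epimorphism, and thus $P_y\neq0$.
\end{proof}

\subsection{Modular invariance}

A simple commutative algebra $L$ in $\B$ is \emph{Lagrangian} if
$\mathrm{FPdim}(L)^2=\mathrm{FPdim}(\B)$. Its local modules form a finite tensor category of
Frobenius-Perron dimension $\mathrm{FPdim}(\B)/\mathrm{FPdim}(L)^2$ \cite{SY1,CSZ}. So $L$ is
Lagrangian iff every local module is a direct sum of copies of $L$.

\begin{thm}\label{thm:modular}
Let $L$ be a simple commutative symmetric Frobenius algebra in a modular category. Then $v_L\ne0$,
and the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $L$ is Lagrangian.
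\item[{\rm(ii)}] $\mS\,v_L$ is a multiple of $v_L$.
\item[{\rm(iii)}] $\zeta^2=1$, and $L$ is a modular Frobenius algebra.
\end{itemize}
\end{thm}

\begin{proof}
Since $P\neq0$, Lemma \ref{lem:translate} gives $\mS v_L\ne0$, and so $v_L\neq0$.

(i)$\Rightarrow$(ii): By Lemma \ref{lem:PQ}(ii) the images of $Q$ are direct sums of copies of
$L$. Lemma \ref{lem:line} gives $Q=tP$ for a scalar $t$. By Lemma \ref{lem:translate} we have
$v_L=t\,\mS v_L$, and $t\neq0$ because $v_L\neq0$.

(ii)$\Rightarrow$(iii): Let $\mS v_L=t\,v_L$. Applying \eqref{eq:ST} to $v_L$ and using
\eqref{eq:Tv} gives $t^3=\zeta t^2$ and $t^2=1$. Thus $t=\zeta$ and $\zeta^2=1$, and with our
choice of sign $t=1$.

(iii)$\Rightarrow$(i): By Lemma \ref{lem:translate} we have $Q=P$. So every image of $Q$ is a
direct sum of copies of $L$, and for some $x\in\B$ the image of $Q_{L\ot x}$ is $L^{\oplus n}$
with $n\ge1$. Let $w$ be local. The module endofunctor $w\ot_L-$ of the exact module ${}_L\B$ is
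exact. By Lemma \ref{lem:PQ}(iii), the image of $Q_{w\ot x}$ is therefore $w^{\oplus n}$. Hence
$w$ is a direct sum of copies of $L$.
\end{proof}

Some hypothesis like simplicity is needed here: in $\B=\mathrm{vect}$ every commutative Frobenius
algebra is modular.

We return to $\ZC$, whose braiding is always non-degenerate. It is thus modular whenever
$\pi^\beta$ is a ribbon structure, which is the case for $\beta=\one$ if $\C$ is spherical
\cite{Sh3}. The algebra $\iNat(\Id_\M,\Id_\M)$ is the image of the unit under the right adjoint
of the tensor functor $z\mapsto z\act\Id_\M$, i.e.\ it is the adjoint algebra of $\M$. By
\cite[Sect.\,4]{SY2}, taking the adjoint algebra is a bijection from equivalence classes of
indecomposable exact $\C$-modules to isomorphism classes of Lagrangian algebras in $\ZC$.
Combining this with Corollary \ref{cor:frob}(ii) and Theorem \ref{thm:modular}, we obtain

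\begin{cor}\label{cor:bulk}
Let $\C$ be a finite tensor category and $\pi^\beta$ a ribbon structure on $\ZC$. Then
$\M\mapsto\iNat(\Id_\M,\Id_\M)$ is a bijection from the equivalence classes of indecomposable exact
$\C$-modules that are $\beta$-pivotal and $\beta$-tracial to the isomorphism classes of simple
algebras in $\ZC$ that admit the structure of a modular Frobenius algebra.

In particular, if $\C$ is spherical, for instance modular, and $\M$ is indecomposable and exact,
then $\iNat(\Id_\M,\Id_\M)$ is a modular Frobenius algebra if and only if $\M$ is pivotal.
\end{cor}

The last example shows that this includes modules which do not come from special algebras.

\begin{exa}\label{exa:nonspecial}
Let $\D$ be a non-semisimple spherical finite tensor category, and let $\C$ be the modular category
$\mathcal Z(\D)$. By Section \ref{sec:piv}, $\M=\D\simeq\Rex_\D(\D,\D)$ is an indecomposable exact
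pivotal $\C$-module. Any algebra in $\C$ with module category $\M$ is an internal End. By
\eqref{eq:end}, its underlying object in $\D$ is $\int_yy\ot x\ot x^\vee\ot y^\vee$ for some
$x\in\D$.

Let $s_i$ be the simple objects of $\D$ and $p_i$ their projective covers. The end
$\int_yy\boxtimes y^\vee$ corresponds to a regular bimodule, so its class in the Grothendieck group
is that of $\bigoplus_ip_i\boxtimes s_i^\vee$. The algebra therefore has dimension
$\sum_i\dim(p_i)\dim(x\ot x^\vee)\dim(s_i^\vee)$. This is zero, since projective objects of a
non-semisimple pivotal tensor category have dimension zero. Special symmetric Frobenius algebras
have non-zero dimension, so $\M$ is not the module category of any such algebra. By Corollary
\ref{cor:bulk}, its bulk algebra is nevertheless modular.
\end{exa}

\end{document}
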